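# High Dimensional Inference in Partially Linear Models: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Zhu, Yu and Cheng that two semiparametric debiased Lasso estimators of a coefficient in $Y=X\beta_0+g_0(Z)+\varepsilon$ are asymptotically normal. We attach one number to each nonparametric regression and bound the perturbation of the Gram matrix by products of these numbers. Markov's inequality and one crude maximal bound then suffice, and no consistency result for the inverse Hessian or the estimated variance is needed. The same argument covers both estimators, under exact or approximate sparsity, with fewer rate conditions.

## 1 Introduction

Partially linear regression measures the linear effect of some covariates while adjusting nonparametrically for others. The model is

$$Y_i=\sum_{k=1}^pX_{ik}\beta_{0k}+g_0(Z_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{1}$$

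The observations are i.i.d., $g_0$ is unknown, and $\varepsilon$ is independent of $(X,Z)$ with $\mathbb E\varepsilon_i=0$ and $\mathbb E\varepsilon_i^2=1$. We take $p\ge n$ and let $n\to\infty$. The distribution of the data may depend on $n$.

For linear models, Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) obtained normal limits by debiasing the Lasso. For (1), Zhu (2017) showed that the error from partialling out $Z$ has only a second order effect on the estimation of $\beta_0$. Zhu, Yu and Cheng (2017), henceforth ZYC, combined these ideas and proved that two debiased estimators are asymptotically normal. Later work treats other procedures, including kernel based debiasing (Lv and Lian, 2022), a rank Lasso with data splitting (Yang, Zhao and Li, 2026), and linear models with heavier tails (Voltarelli and Oliveira, 2026). We know of no earlier simplification of the proof in ZYC.

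That proof bounds nine remainder terms with the help of seven lemmas. It needs sharp tail bounds for all the nonparametric regressions at once and a restricted eigenvalue theorem for sub-Gaussian matrices. It also needs convergence rates for the inverse Hessian and the estimated variance.

Our proof consists of one identity and two short lemmas. A seminorm measures how well a vector correlates with the function class, and assigns a number $a_k$ to the $k$th regression. Partialling out changes entry $(k,l)$ of the Gram matrix by at most $8a_ka_l$. Fixed weighted sums of the $a_k$ are controlled by Markov's inequality. Their maximum needs only a bound that loses a factor $\sqrt{\log p}$, because the nodewise penalty contains the same factor. The studentized statistic is then analysed as it stands, conditionally on the design.

Several ingredients are borrowed. Normalizing by the length of the nodewise residual, bounding the bias through the Lasso optimality conditions, and capped $l_1$ sparsity come from Zhang and Zhang (2014). The conditional central limit argument follows Javanmard and Montanari (2014). Rescaling in a star-shaped class is standard (Wainwright, 2019, Chapter 13), as is the Lasso calculation in Lemma A2 (Bühlmann and van de Geer, 2011, Chapter 6). Our contribution is the product bound and the way its two factors are controlled.

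Section 2 recalls the estimators. Section 3 states Theorems 1 and 2 of ZYC and makes explicit three conventions that their proof uses. Section 4 contains the proofs. We do not treat their bootstrap corollary.

**Notation.** Functions of $Z$ are identified with their vectors of sample values, and $X_k$ is the $k$th column of $X$. On $\mathbb R^n$ we write $\langle u,w\rangle=u^Tw/n$ and $\|u\|_n^2=\langle u,u\rangle$. For matrices, $\|\cdot\|_\infty$ is the largest absolute entry. The statement $U=O_p(V)$ means $|U|\le V\cdot O_p(1)$, where $V$ may be random. We abbreviate "with probability tending to one" to w.h.p., and put

$$L=\sqrt{\log p},\qquad \ell=L/\sqrt n .$$

## 2 Main methodology

**Estimators for the conditional expectations**

Set $X_0=Y$. For $k=0,\dots,p$, let $f_k(Z_i)=\mathbb E(X_{ik}\mid Z_i)$ and, for a given function class $\mathcal F$,

$$\hat f_k\in\arg\min_{f\in\mathcal F}\|X_k-f\|_n,\qquad \tilde X_k=X_k-f_k,\qquad \hat X_k=X_k-\hat f_k. \tag{2}$$

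The matrices $F,\tilde X,\hat X$ have columns $f_k,\tilde X_k,\hat X_k$ for $k=1,\dots,p$. With $\tilde Y=\tilde X_0$ and $\hat Y=\hat X_0$, model (1) gives $\tilde Y=\tilde X\beta_0+\varepsilon$. Write $\hat\Sigma=\hat X^T\hat X/n$, $\tilde\Sigma=\tilde X^T\tilde X/n$ and $\Sigma=\mathbb E\tilde\Sigma$.

**Nodewise regression**

Fix a coordinate $j$ and define

$$\hat\gamma\in\arg\min_{u:\,u_j=1}\big\{\|\hat Xu\|_n^2+\lambda_j\|u\|_1\big\},\qquad v=\hat X\hat\gamma,\qquad \hat\tau^2=\|v\|_n^2+\lambda_j\|\hat\gamma_{-j}\|_1. \tag{3}$$

In the notation of ZYC, $\hat\pi_j=-\hat\gamma_{-j}$ and $\hat\Theta_j=\hat\gamma^T/\hat\tau^2$. The population version $\gamma$ minimizes $u^T\Sigma u$ subject to $u_j=1$, and $\pi_j=-\gamma_{-j}$. Suprema and minimizers are taken to be measurable. Each minimizer is computed from the data in its own criterion, so $v$ is a function of $(X,Z)$.

**The debiased estimators**

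Given initial estimators $\hat\beta$ and $\hat g$, let

$$\hat b_j=\hat\beta_j+\frac{\langle v,\hat Y-\hat X\hat\beta\rangle}{\hat\tau^2},\qquad \tilde b_j=\hat\beta_j+\frac{\langle v,Y-X\hat\beta-\hat g\rangle}{\hat\tau^2}. \tag{4}$$

Both are studentized by $\hat\sigma_j=(\hat\Theta_j\hat\Sigma\hat\Theta_j^T)^{1/2}=\|v\|_n/\hat\tau^2$.

## 3 Theoretical results

Let $\bar{\mathcal F}=\{f-f':f,f'\in\mathcal F\}$. The critical radius $r_n>0$, which may depend on $Z$, enters only through

$$\mathbb E\Big[\sup_{h\in\bar{\mathcal F},\ \|h\|_n\le r_n}|\langle\tilde X_k,h\rangle|\ \Big|\ Z\Big]\le\frac{r_n^2}{2},\qquad k=0,\dots,p. \tag{5}$$

This is the critical inequality of ZYC with the residuals as multipliers, which is how they apply it. Put $t=r_n\vee\ell$ and $\delta=\hat\beta-\beta_0$.

As in ZYC, the penalty has order $\ell$ and is chosen to dominate the noise in the nodewise regression:

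$$\lambda_j\asymp\ell,\qquad \lambda_j\ge5\max_{k\ne j}|\langle\tilde X_k,\tilde X\gamma\rangle|\quad\text{w.h.p.} \tag{6}$$

### 3.1 The case of exact sparsity

Let $s_0$ and $s_j$ count the nonzero entries of $\beta_0$ and $\pi_j$. We keep the normalization $\|\beta_0\|_1\lesssim s_0$ and $\|\pi_j\|_1\lesssim s_j$ of ZYC.

**Assumption 1.** The variables $X_{ik}$, $\tilde X_{ik}$, $\tilde Y_i$ and $\varepsilon_i$ have uniformly bounded sub-Gaussian norms.

**Assumption 2.** The smallest eigenvalue of $\Sigma$ is at least a constant $\kappa>0$.

**Assumption 3.** The functions $f_0,\dots,f_p$ lie in $\mathcal F$, and $\alpha\bar{\mathcal F}\subseteq\bar{\mathcal F}$ for $0\le\alpha\le1$.

**Assumption 4.** (i) $\|\delta\|_1=O_p(s_0\ell)$. (ii) $\|F\delta\|_n^2+\|\hat g-g_0\|_n^2=O_p(s_0t^2)$, and $\hat g-g_0\in\bar{\mathcal F}$.

**Remark.** Part (ii) concerns only $\tilde b_j$. Its last requirement may be replaced by $\hat g\in\mathcal F$; see the end of Section 4.

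**Assumption 5.** $\sqrt n\,(s_j\vee1)(s_0\vee1)\,t^2=o_p(1)$.

**Theorem 1.** *Under Assumptions 1–5, with $\lambda_j$ as in (6),*

$$\frac{\sqrt n(\hat b_j-\beta_{0j})}{\hat\sigma_j}\xrightarrow{D}\mathcal N(0,1),\qquad \frac{\sqrt n(\tilde b_j-\beta_{0j})}{\hat\sigma_j}\xrightarrow{D}\mathcal N(0,1).$$

### 3.2 Comparison with the original statement

We omit the upper eigenvalue bounds of ZYC, their $l_2$ rate for $\hat\beta$, and all but one of the conditions in their Assumption 5. Their Assumption 6 always holds, since $(\Sigma\gamma)_k=0$ for $k\ne j$. We do not require sub-Gaussian tails conditionally on $Z$.

Three points are implicit in ZYC and explicit above. Without either of the last two, the statement is false.

**The penalty.** The Lasso argument in their Lemma A2 needs the penalty to dominate the noise, as their remark on Assumption 6 indicates. They treat the rows of $\tilde X$ as sub-Gaussian vectors (see their Lemma A4). In that setting (6) holds for $\lambda_j=A\ell$ with any large constant $A$, the same for all $j$. Indeed, $\kappa\|\gamma\|_2^2\le\gamma^T\Sigma\gamma\le\Sigma_{jj}$, so the entries of $\tilde X\gamma$ have bounded sub-Gaussian norm, and Bernstein's inequality (F1) below applies.

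**The case $s_j=0$.** ZYC print $s_j$ where we have $s_j\vee1$, although their bound (23) on $\|\hat\Theta_j\|_1$ presupposes a factor of at least one. For $\Sigma=I$, their printed conditions leave $s_0$ unrestricted.

To see that this fails, let $p=n$ and let all entries of $X$ and $\varepsilon$ be independent standard normal, independent of $Z$. Let $\mathcal F$ be the constants, $g_0=\hat g=0$, $\hat\beta=0$, and $\beta_{0k}=p^{-1/2}$ for all $k$. The printed assumptions hold. For large $A$ we have $v=\hat X_j$ w.h.p. The first statistic then equals $v^T(\varepsilon+X_{-j}\beta_{0,-j})/\|v\|_2$, whose limit is $\mathcal N(0,2)$.

**The class of $\hat g$.** Their proof lets $\hat g$ range over $\mathcal F$ and applies a bound for $\bar{\mathcal F}$ to $\hat g-g_0$. A rate alone is not enough. If $s_0\ge1$ and the $Z_i$ are distinct, subtracting $\ell v/\|v\|_n$ from $\hat g$ preserves the rate in Assumption 4 but shifts the second statistic by exactly $\sqrt{\log p}$.

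### 3.3 The case of approximate sparsity

For arbitrary nonrandom index sets $S_0$ and $S_j$, put

$$D=|S_0|\ell+\|\beta_{0,S_0^c}\|_1,\qquad B=|S_j|\ell+\|\pi_{j,S_j^c}\|_1 .$$

**Assumption 4A.** (i) $\|\delta\|_1=O_p(D)$. (ii) Assumption 4(ii) holds with $\|\beta_0\|_1t^2+\ell D$ in place of $s_0t^2$.

**Assumption 5A.** $\sqrt n\,\big\{B\ell+(\|\pi_j\|_1\vee1)\big[(\|\beta_0\|_1\vee1)t^2+\ell D\big]\big\}=o_p(1)$.

**Remark.** For the thresholded sets of ZYC, their $D_1$, $D_2^2$ and $B_{1j}$ have the orders of $D$, $\ell D$ and $B$. Assumption 5A is therefore part of the first displayed line of their Assumption 5A, with $\|\pi_j\|_1\vee1$ in place of $\|\pi_j\|_1$. The example with $\Sigma=I$ again shows that a correction is needed.

**Theorem 2.** *The conclusions of Theorem 1 hold under Assumptions 1–3, 4A and 5A, with $\lambda_j$ as in (6).*

## 4 Proofs

We use three textbook inequalities.

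- **(F1)** If the pairs $(U_i,V_i)$ are i.i.d. with bounded sub-Gaussian norms, then $\mathbb P(|\langle U,V\rangle-\mathbb EU_1V_1|>x)\le2e^{-cnx^2}$ for $0\le x\le1$ (Vershynin, 2018, Sections 2.7–2.8).
- **(F2)** If $\xi_1,\dots,\xi_n\in[-M,M]$ are independent and $\phi$ is convex and 1-Lipschitz for $\|\cdot\|_n$, then $\mathbb P(\phi(\xi)>\mathbb E\phi(\xi)+x)\le e^{-nx^2/(8M^2)}$ for $x>0$ (Boucheron, Lugosi and Massart, 2013, Theorem 6.10, rescaled).
- **(F3)** For fixed $u\ne0$, the Kolmogorov distance between $u^T\varepsilon/\|u\|_2$ and $\mathcal N(0,1)$ is at most $C\,\mathbb E|\varepsilon_1|^3\|u\|_\infty/\|u\|_2$ (Berry–Esseen; Feller, 1971, Section XVI.5).

Since $\ell\to0$ and $p\ge n$, (F1) and union bounds give, for a large constant $K$,

$$\|\tilde\Sigma-\Sigma\|_\infty+\|\tilde X^TF/n\|_\infty=O_p(\ell),\qquad \|\tilde X\|_\infty\le KL\quad\text{w.h.p.} \tag{7}$$

Here $F=X-\tilde X$ has sub-Gaussian entries and $\mathbb E\tilde X^TF=0$.

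Let $\Delta_k=\hat f_k-f_k\in\bar{\mathcal F}$ and $\Delta=(\Delta_1,\dots,\Delta_p)$, so that $\hat X=\tilde X-\Delta$. Define a seminorm on $\mathbb R^n$ by

$$N(u)=\sup_{h\in\bar{\mathcal F}}\frac{|\langle u,h\rangle|}{t\vee\|h\|_n}\ \le\ \|u\|_n,$$

and set

$$a_k=t+N(\tilde X_k),\qquad a_*=\max_{1\le k\le p}a_k,\qquad a(u)=\sum_{k=1}^p|u_k|a_k\quad(u\in\mathbb R^p).$$

**Proof of Theorem 1**

Put

$$s=1+\sum_{k\ne j}\min\{1,|\gamma_k|/\ell\},\qquad \rho=(1+\|\beta_0\|_1)t^2+\ell\|\delta\|_1 .$$

When treating $\tilde b_j$, add $\|F\delta\|_n^2+\|\hat g-g_0\|_n^2$ to $\rho$. We have $s\le1+s_j$, $\|\gamma\|_1\lesssim s_j\vee1$ and $\rho=O_p((s_0\vee1)t^2)$. Hence

$$\sqrt n\,s\ell^2=o(1),\qquad \sqrt n\,\|\gamma\|_1\rho=o_p(1). \tag{8}$$

From now on, (8) is the only rate condition used. It implies $s\ell=o(1/L)$ and $\sqrt n\|\gamma\|_1t^2=o_p(1)$. Lemma A2 below shows that

$$\|\hat\gamma\|_1=O_p(\|\gamma\|_1),\qquad N(v)+\|\Delta\hat\gamma\|_n=O_p(\|\gamma\|_1t),\qquad \|v\|_n^2\ge\kappa/2\quad\text{w.h.p.} \tag{9}$$

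Each residual vector in (4) equals $\varepsilon-\hat X\delta+w$, where

$$w=\Delta\beta_0-\Delta_0\quad\text{for }\hat b_j,\qquad w=-\Delta\delta-F\delta-(\hat g-g_0)\quad\text{for }\tilde b_j .$$

So for either estimator $b$, with $e_j$ the $j$th unit vector,

$$\frac{\sqrt n(b-\beta_{0j})}{\hat\sigma_j}=\frac{v^T\varepsilon}{\|v\|_2}+\frac{\sqrt n}{\|v\|_n}\Big\{(\hat\tau^2e_j-\hat\Sigma\hat\gamma)^T\delta+\langle v,w\rangle\Big\}. \tag{10}$$

By (8) and (9), it suffices to show that the first term is asymptotically standard normal and that both terms in braces are $O_p(\|\gamma\|_1\rho)$.

*The noise.* By (7) and (9),

$$\|v\|_\infty\le\|\tilde X\|_\infty\|\hat\gamma\|_1+\sqrt n\|\Delta\hat\gamma\|_n=O_p(\sqrt n\|\gamma\|_1t).$$

Since $\sqrt n\,t\ge1$, we get $\|v\|_\infty/\|v\|_2=O_p(\sqrt n\|\gamma\|_1t^2)=o_p(1)$. The vector $v$ is independent of $\varepsilon$. Applying (F3) given $v$, and then bounded convergence, yields $v^T\varepsilon/\|v\|_2\xrightarrow{D}\mathcal N(0,1)$.

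*The Lasso bias.* For $k\ne j$, optimality in (3) gives $|(\hat\Sigma\hat\gamma)_k|\le\lambda_j/2$ and $\hat\gamma_k(\hat\Sigma\hat\gamma)_k=-\lambda_j|\hat\gamma_k|/2$. Summing the latter over $k\ne j$ shows that $\hat\tau^2-(\hat\Sigma\hat\gamma)_j=\lambda_j\|\hat\gamma_{-j}\|_1/2$. Therefore

$$|(\hat\tau^2e_j-\hat\Sigma\hat\gamma)^T\delta|\le\lambda_j\|\hat\gamma\|_1\|\delta\|_1=O_p(\|\gamma\|_1\rho).$$

*The nonparametric error.* For $\hat b_j$, Lemma A1 and (9) give

$$|\langle v,w\rangle|\le2N(v)\{a(\beta_0)+a_0\}=O_p\big(\|\gamma\|_1(1+\|\beta_0\|_1)t^2\big)=O_p(\|\gamma\|_1\rho).$$

For $\tilde b_j$, using also (7) and $v=\tilde X\hat\gamma-\Delta\hat\gamma$,

$$\begin{aligned}
|\langle v,w\rangle|&\le N(v)\big\{2a_*\|\delta\|_1+(t\vee\|\hat g-g_0\|_n)\big\}+\|\hat\gamma\|_1\|\tilde X^TF/n\|_\infty\|\delta\|_1+\|\Delta\hat\gamma\|_n\|F\delta\|_n\\
&=\|\gamma\|_1\,O_p\big((Lt^2+\ell)\|\delta\|_1+t\sqrt\rho\big).
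\end{aligned}$$

This is $O_p(\|\gamma\|_1\rho)$, because $Lt^2=\ell\sqrt n\,t^2=o_p(\ell)$ and $t\le\sqrt\rho$. $\square$

**Lemma A1.** *Suppose that Assumptions 1 and 3 hold.*

*(i) For $0\le k,l\le p$ and $u\in\mathbb R^n$,*

$$\|\Delta_k\|_n\le2a_k,\qquad |\langle u,\Delta_k\rangle|\le2a_kN(u),\qquad N(\hat X_k)\le3a_k,$$

$$|\langle\hat X_k,\hat X_l\rangle-\langle\tilde X_k,\tilde X_l\rangle|\le8a_ka_l. \tag{11}$$

*(ii) We have $a_0=O_p(t)$, $a(u)=O_p(\|u\|_1t)$ for nonrandom $u\in\mathbb R^p$, and $a_*=O_p(Lt)$.*

**Proof.** (i) Comparing $\hat f_k$ with $f_k$ in (2) gives

$$\|\Delta_k\|_n^2\le2\langle\tilde X_k,\Delta_k\rangle\le2N(\tilde X_k)(t\vee\|\Delta_k\|_n).$$

Thus $t\vee\|\Delta_k\|_n\le2a_k$, which yields the first two bounds. The third follows from $N(\hat X_k)\le N(\tilde X_k)+\|\Delta_k\|_n$. The left side of (11) equals $|\langle\tilde X_k,\Delta_l\rangle+\langle\hat X_l,\Delta_k\rangle|$, which is at most $2a_ka_l+6a_ka_l$.

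(ii) For $h\in\bar{\mathcal F}$, the function $r_nh/(t\vee\|h\|_n)$ lies in $\bar{\mathcal F}$ and has norm at most $r_n$. So (5) gives

$$\mathbb E[N(\tilde X_k)\mid Z]\le t/2\qquad\text{for every }k. \tag{12}$$

Markov's inequality proves the first two claims.

Let $\mathcal E=\{\|\tilde X\|_\infty\le KL\}$. Since $\mathbb P(\mathcal E)\to1$, we have $\mathbb P(\mathcal E\mid Z)\ge1/2$ w.h.p. Fix such a $Z$ and condition also on $\mathcal E$. The rows of $\tilde X$ remain independent, because $\mathcal E$ restricts each row separately. Their entries are bounded by $KL$, and the mean of $N(\tilde X_k)$ is at most twice the bound in (12). By (F2),

$$\mathbb P\big(N(\tilde X_k)>t+4KL\ell\ \big|\ Z,\mathcal E\big)\le p^{-2}.$$

A union bound gives $a_*\le2t+4KL\ell$ w.h.p. $\square$

**Lemma A2.** *Assumptions 1–3, (6) and (8) imply (9).*

**Proof.** By (11) and Lemma A1(ii),

$$\|(\hat\Sigma-\tilde\Sigma)\gamma\|_\infty\le8a_*a(\gamma)=O_p(L\|\gamma\|_1t^2)=o_p(\ell).$$

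Together with (7), they also give

$$s\|\hat\Sigma-\Sigma\|_\infty=O_p(s\ell+sL^2t^2)=o_p(1),$$

since $sL^2t^2=(\sqrt n\,s\ell^2)(\sqrt n\,t^2)$. In view of (6) and Assumption 2, we may therefore work on the event that $\max_{k\ne j}|(\hat\Sigma\gamma)_k|\le\lambda_j/4$ and

$$\|\hat Xu\|_n^2\ge\frac\kappa2\|u\|_2^2\qquad\text{whenever }\|u\|_1\le8\sqrt s\,\|u\|_2. \tag{13}$$

Let $d=\hat\gamma-\gamma$ and $S=\{j\}\cup\{k:|\gamma_k|>\ell\}$. Then $d_j=0$, $|S|\le s$ and $\|\gamma_{S^c}\|_1\le s\ell$. Comparing $\hat\gamma$ with $\gamma$ in (3) gives

$$\|\hat Xd\|_n^2\le\frac{\lambda_j}2\|d\|_1+\lambda_j(\|\gamma\|_1-\|\hat\gamma\|_1).$$

Since $\|\gamma\|_1-\|\hat\gamma\|_1\le2\|d_S\|_1+2\|\gamma_{S^c}\|_1-\|d\|_1$, it follows that

$$\|\hat Xd\|_n^2+\frac{\lambda_j}2\|d\|_1\le2\lambda_j\big(\sqrt s\,\|d\|_2+s\ell\big).$$

If $\|d\|_2\le\sqrt s\,\ell$, then $\|d\|_1\le8s\ell$. Otherwise the right side is at most $4\lambda_j\sqrt s\|d\|_2$. Then (13) applies to $d$ and gives $\|d\|_2\le8\lambda_j\sqrt s/\kappa$, so $\|d\|_1\le64s\lambda_j/\kappa$. In both cases $\|d\|_1=O_p(s\ell)=o_p(1/L)$.

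Consequently $\|\hat\gamma\|_1=O_p(\|\gamma\|_1)$, and Lemma A1 gives

$$N(v)+\|\Delta\hat\gamma\|_n\le5a(\hat\gamma)\le5a(\gamma)+5a_*\|d\|_1=O_p(\|\gamma\|_1t).$$

Finally, $\|\hat\gamma\|_1\le\sqrt s\|\hat\gamma\|_2+s\ell+\|d\|_1=\sqrt s\|\hat\gamma\|_2+o_p(1)$ and $\|\hat\gamma\|_2\ge1$. So w.h.p. (13) applies to $\hat\gamma$, and $\|v\|_n^2\ge\kappa/2$. $\square$

**Proof of Theorem 2**

Here $s\ell\le\ell+B$ and $\rho=O_p\big((\|\beta_0\|_1\vee1)t^2+\ell D\big)$. Assumption 5A therefore implies (8), and the preceding proof applies. $\square$

**Remark.** Suppose that $\hat g\in\mathcal F$, with no condition that $\hat g-g_0\in\bar{\mathcal F}$. Choose $g^*\in\mathcal F$, depending only on $Z$, whose distance to $g_0$ is within $t$ of the infimum, and put $h^*=g^*-g_0$. Then $\hat g-g_0=(\hat g-g^*)+h^*$, and both summands have norm at most $3\sqrt\rho$.

Let the supremum defining $N$ run over $\bar{\mathcal F}\cup\{h^*\}$. With $m^2=\mathbb E[\max_{i,k}\tilde X_{ik}^2\mid Z]=O_p(L^2)$, we have

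$$\mathbb E[\langle\tilde X_k,h^*\rangle^2\mid Z]\le m^2\|h^*\|_n^2/n .$$

The right side of (12) thus becomes $t/2+m/\sqrt n=O_p(t)$, the same for every $k$. Lemmas A1 and A2 follow as before, and $|\langle v,\hat g-g_0\rangle|\le6N(v)\sqrt\rho$, so both theorems remain valid.

## References

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data*. Springer.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2869–2909.

Lv, S. and Lian, H. (2022). Debiased distributed learning for sparse partial linear models in high dimensions. *J. Mach. Learn. Res.* 23, 1–32.

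van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42, 1166–1202.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Voltarelli, L. and Oliveira, R. I. (2026). Debiasing the Lasso under weaker tail assumptions. arXiv:2608.04800.

Wainwright, M. J. (2019). *High-Dimensional Statistics*. Cambridge University Press.

Yang, S., Zhao, D. and Li, R. (2026). Statistical inference for high-dimensional partially linear models via debiased rank Lasso. *J. Mach. Learn. Res.* 27(166), 1–75.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 217–242.

Zhu, Y. (2017). Nonasymptotic analysis of semiparametric regression models with high-dimensional parametric coefficients. *Ann. Statist.* 45, 2274–2298.

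Zhu, Y., Yu, Z. and Cheng, G. (2017). High dimensional inference in partially linear models. arXiv:1708.02564. Conference version: *AISTATS 2019*, PMLR 89, 2760–2769. Our references to numbered statements follow the arXiv version.
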